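\documentclass{amsart}
\usepackage{amssymb,stmaryrd}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\OL}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Iw}[1]{\OL\llbracket #1\rrbracket}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Spec}{Spec}

\title[Eigenforms with $a_p=0$]{A Short Proof of Finiteness for Hecke Eigenforms with $a_p=0$}
\author{Claude}
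\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Calegari and Talebizadeh Sardari that, in a fixed level prime to~$p$, all but finitely many eigenforms with~$a_p=0$ are CM. The proof also covers odd weights and the prime~$p=2$.
\end{abstract}

\maketitle

\section{Introduction}

It is not known whether a Fourier coefficient of Ramanujan's~$\Delta$ can be zero, a question which goes back to Lehmer~\cite{Lehmer}. Calegari and Talebizadeh Sardari~\cite{CS} considered the variant in which one fixes the prime~$p$ and the level, and asks for eigenforms of large weight with~$a_p=0$. Forms with complex multiplication (CM) by a field in which~$p$ is inert have this property. For~$p>2$ and even weight, they showed that there are only finitely many others. We give a simpler proof of their theorem, in which these two restrictions play no role.

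\begin{theorem}\label{theorem:main}
Let~$p$ be a prime and let~$N$ be prime to~$p$. Among the normalized Hecke eigenforms~$f$ of level~$\Gamma_1(N)$ and arbitrary weight with~$a_p(f)=0$, all but finitely many are CM.
\end{theorem}

No form of level one is CM, so we also recover the corollary drawn in~\cite{CS}, with no separate argument at~$2$.

\begin{cor}
For each prime~$p$, the operator~$T_p$ is invertible on~$S_k(\SL_2(\Z))$ for all large~$k$.
\end{cor}

As in~\cite{CS}, we obtain no explicit bound on the weight.

\subsection{Comparison with earlier work}
The proof in~\cite{CS}, which builds on~\cite{Sardari}, has three parts.
\begin{enumerate}
\item A ring of locally induced Galois deformations is shown to be finite over a two-variable Iwasawa algebra. This rests on~$R=\T$ theorems, namely on work of Allen and Calegari and, when the Taylor--Wiles hypothesis fails, on an appendix using the Skinner--Wiles method over a totally real field.
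\item Any infinite set of classical weights is shown to be Zariski dense in the spectrum of that algebra.
\item Following Ghate and Vatsal~\cite{GV}, one specializes to points with finite inertia at~$p$, which come from forms of weight one.
\end{enumerate}

We keep the idea of~(3) and dispense with~(1) and~(2). We never examine a residual representation, and there are no cases to distinguish. The argument runs as follows. A non-CM family has so few weight one points that the weight~$k$ is a \emph{bounded} function on it (Lemma~\ref{lemma:nilpotent}). The modular symbols of the family generate a torsion module over the Iwasawa algebra of~$\SL_2$ (Lemma~\ref{lemma:torsion}). A direct computation shows that the weight cannot act on such a module (Proposition~\ref{prop:weight}).

The modularity theorem needed in~(3) is still needed here (Theorem~\ref{theorem:weightone}). It is deep, and its known proofs use modularity lifting or the $p$-adic local Langlands correspondence. It is the only result of that kind which we quote.

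Proposition~\ref{prop:weight} is the new step, and its method has the following sources. Fu~\cite{Fu} bounded the multiplicities of algebraic representations in torsion Iwasawa modules by passing to a Banach completion, following Ardakov and Wadsley~\cite{AW}. Dospinescu, Pa\v{s}k\={u}nas and Schraen~\cite{DPS} showed that an infinitesimal character limits the size of an Iwasawa module. Closest to us is Sorgdrager~\cite{Sorgdrager}, who sharpened their bound by comparing symbols of the Casimir element, at radii close to~$1$, with leading terms modulo~$p$. We make a comparison of the same kind when the Casimir element is not a scalar. No result of these four papers is used.

\subsection{Some preliminaries on Iwasawa modules}\label{prelims}
Let~$\OL$ be the ring of integers of a finite extension~$E/\Q_p$. Let~$V_n$ be the space of homogeneous polynomials of degree~$n$ in two variables over~$\Qbar_p$, on which~$\GL_2(\Z_p)$ acts by~$(gP)(v)=P(g^{-1}v)$. Put
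$$e_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
e_2=\begin{pmatrix}1/2&0\\0&-1/2\end{pmatrix},\qquad
e_3=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
The Casimir element~$\Omega=e_2^2-e_2+e_1e_3$ of~$U(\mathfrak{sl}_2)$ acts on~$V_n$ by~$n(n+2)/4$. The group~$H=\exp(p^3\sum\Z_pe_j)$ is a uniform open subgroup of~$\SL_2(\Z_p)$, trivial modulo~$p^2$, with ordered basis~$g_j=\exp(p^3e_j)$. Put
$$\Lambda=\Iw{H}[1/p],\qquad b_j=g_j-1\in\Lambda,\qquad b^\alpha=b_1^{\alpha_1}b_2^{\alpha_2}b_3^{\alpha_3}.$$

We use the basic structure theory of~$\Lambda$, due to Lazard, in the form given in~\cite[\S4, Thm.~4.5]{ST}. The ring~$\Lambda$ is a Noetherian domain, and~$\Iw{H}$ consists of the series~$\sum c_\alpha b^\alpha$ with~$c_\alpha\in\OL$. Let~$L/E$ be finite, with uniformizer~$\pi_L$ and residue field~$\F$, and let~$\varpi\in L$ satisfy~$|p|<|\varpi|<1$. Then the norm~$\max|c_\alpha\varpi^{|\alpha|}|$ on~$\Lambda\otimes_EL$ is multiplicative. If~$\DD$ is the completion and~$\DD^\circ$ is its unit ball, then
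$$\DD^\circ/\pi_L\DD^\circ=\F[X_1,X_2,X_3]$$
is a \emph{commutative} polynomial ring in the images~$X_j$ of~$b_j/\varpi$.

The operators~$b_j$ have norm at most~$|p|$ on~$V_n$, so~$\DD$ acts continuously on~$V_n$. We regard~$e_j=p^{-3}\log(1+b_j)$ and~$\Omega$ as elements of~$\DD$. This is compatible with their actions on~$V_n$.

\begin{prop}\label{prop:weight}
Let~$n_1<n_2<\cdots$ be an infinite sequence. Let~$M\subset\prod_iV_{n_i}$ be a finitely generated torsion~$\Lambda$-submodule whose projection to each factor is non-zero. Then~$M$ is not stable under the operator~$(v_i)\mapsto(n_iv_i)$.
\end{prop}

\begin{proof}
Suppose that it is. Then~$M$ is stable under~$\Omega$, so generators~$m_1,\dots,m_d$ of~$M$ satisfy relations
\begin{equation}\label{eq:relations}
y_jm_j=0,\qquad \Omega m_j=\sum_lc_{jl}m_l,
\end{equation}
where~$c_{jl}\in\Lambda$, and~$y_j\in\Iw{H}$ is non-zero modulo the maximal ideal of~$\OL$. We shall show that these relations, together with one nilpotent element of the Lie algebra, cut~$\DD^d$ down to a space of finite dimension.

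\emph{Step 1: reducing the relations.} Let~$q$ be a large power of~$p$, and choose~$\varpi$ with~$\varpi^{q(p-1)}=-p$. Put~$\kappa=p^3q/\varpi^q$. As~$q\to\infty$, we have~$|\varpi|\to1$ and~$|\kappa|\to0$. Let~$r_j$ be the least degree of a term of~$y_j$ with unit coefficient. For large~$q$, the element~$\varpi^{-r_j}y_j$ lies in~$\DD^\circ$ and reduces to a non-zero \emph{homogeneous} polynomial~$F_j$ of degree~$r_j$. Put~$F=\prod F_j$.

The coefficient of~$(b_j/\varpi)^m$ in~$\kappa e_j$ is~$(-1)^{m-1}(q/m)\varpi^{m-q}$. If~$t=v_p(m/q)$, its valuation is
$$-t+\frac{m/q-1}{p-1}\ \ge\ -t+\frac{p^t-1}{p-1}\ \ge\ 0,$$
and it is zero only for~$m=q$ and~$m=pq$. Hence~$\kappa e_j$ reduces to~$Y_j^q$, where~$Y_j=X_j-X_j^p$. For large~$q$, therefore, each~$\kappa^2c_{jl}$ reduces to zero, and~$\kappa^2\Omega$ reduces to~$Q^q$, where
$$Q=Y_2^2+Y_1Y_3.$$
Fix such a~$q$.

\emph{Step 2: the common zeros.} A common factor of~$F$ and~$Q$ is homogeneous, so it divides each homogeneous part of~$Q$. The parts of degrees~$2$ and~$p+1$ are
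$$X_2^2+X_1X_3\qquad\text{and}\qquad-(2X_2^{p+1}+X_1^pX_3+X_1X_3^p).$$
The first is irreducible and vanishes at~$(1,x,-x^2)$, where the second takes the value~$(x-x^p)^2$. Thus~$F$ and~$Q$ are coprime, and the locus~$F=Q=0$ over~$\overline{\F}_p$ has dimension at most one.

For~$z\in\OL_L$, the matrix~$\n=e_1+2ze_2-z^2e_3$ is nilpotent, and~$\kappa\n\in\DD^\circ$ reduces to
$$R=Y_1^q+2\bar zY_2^q-\bar z^2Y_3^q.$$
The equations~$Q=Y_1=Y_3=0$ have finitely many solutions. So on each curve in the locus~$F=Q=0$ we can choose a point at which~$R$ is a non-zero polynomial in~$\bar z$. Enlarging~$L$, we choose~$z$ so that~$R$ vanishes at none of these finitely many points. Then~$F$, $Q$ and~$R$ have finitely many common zeros, so the ideal~$\mathfrak a=(F,Q^q,R)$ has finite codimension in~$\F[X_1,X_2,X_3]$.

\emph{Step 3: counting functionals.} Let~$\mathbf v_1,\dots,\mathbf v_d$ be the standard basis of~$\DD^d$. Let~$\NN$ be the $L$-span of the elements
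$$\mu y_j\mathbf v_j,\qquad \mu\Big(\Omega\mathbf v_j-\sum_lc_{jl}\mathbf v_l\Big),\qquad \n\mu\mathbf v_j\qquad(\mu\in\DD,\ 1\le j\le d).$$
The reduction of~$\NN\cap(\DD^\circ)^d$ contains~$\mathfrak a^{\oplus d}$. Hence there is a finite set~$\Sigma$ with
$$(\DD^\circ)^d\subset\NN+\textstyle\sum_{\sigma\in\Sigma}\OL_L\sigma+\pi_L(\DD^\circ)^d.$$
A bounded $L$-linear map~$\beta:\DD^d\to\Qbar_p$ which kills~$\NN$ and~$\Sigma$ satisfies~$\|\beta\|\le|\pi_L|\,\|\beta\|$, and so is zero. The bounded maps which kill~$\NN$ therefore form a finite dimensional $\Qbar_p$-vector space.

Now choose a non-zero linear form~$w_i$ on~$V_{n_i}$ which kills~$\n V_{n_i}$. Write~$m_{j,i}$ for the $i$th component of~$m_j$, and put
$$\beta_i(\mu_1,\dots,\mu_d)=w_i\Big(\sum_j\mu_jm_{j,i}\Big).$$
The map~$\beta_i$ is bounded, and it kills~$\NN$ by~\eqref{eq:relations}. It is non-zero, because some~$m_{j,i}$ is non-zero and~$V_{n_i}$ is irreducible under~$H$. Finally, $\beta_i(\Omega x)=\frac14n_i(n_i+2)\beta_i(x)$ for all~$x\in\DD^d$. These eigenvalues are distinct, so the infinitely many~$\beta_i$ are linearly independent, a contradiction.
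\end{proof}

\subsection{Preliminaries on Galois representations}\label{galois}
Fix an embedding~$\Qbar\hookrightarrow\Qbar_p$. Let~$I_p\subset G_{\Q_p}\subset G_\Q$ be the inertia and decomposition groups, and let~$\eps:G_\Q\to\Z_p^\times$ be the cyclotomic character. We view characters of~$\Z_p^\times$ as characters of~$G_\Q$ through~$\eps$. An eigenform~$f$ of weight~$k\ge2$ and Nebentypus~$\chi$ has a semisimple representation~$\rho_f:G_\Q\to\GL_2(\Qbar_p)$, with determinant~$\chi\eps^{k-1}$ and with trace~$a_\ell(f)$ at~$\Frob_\ell$ for almost all~$\ell$. We recall three standard facts.
\begin{enumerate}
\item[(a)] If~$f$ is cuspidal and not CM, then~$\rho_f$ is irreducible on every open subgroup~\cite[\S4]{Ribet}. Hence the Zariski closure of its image contains~$\SL_2$.
\item[(b)] If~$f$ is cuspidal of level~$Np^2$ and the $p$-part of~$\chi$ has conductor~$p^2$, then~$\rho_f|_{G_{\Q_p}}$ is potentially crystalline, and its Weil--Deligne representation is the sum of an unramified character and a ramified one. This is a case of local-global compatibility~\cite{Saito}.
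\item[(c)] Let~$\T$ be the $p$-adic Hecke algebra of tame level~$\Gamma_1(N)$ acting on the completed cohomology of modular curves (see~\cite{Emerton} and~\cite[\S\S1, 6]{Pan}). It is a finite product of complete Noetherian local~$\Z_p$-algebras with finite residue fields. It carries a continuous two-dimensional pseudo-representation of~$G_\Q$, whose traces and determinants generate it topologically. So each $\Z_p$-algebra map~$\lambda:\T\to\Qbar_p$ gives a semisimple representation~$\rho_\lambda$. If~$f$ is cuspidal of level~$N$, then every twist of~$\rho_f$ by a continuous character of~$\Z_p^\times$ has this form. (Twisting is cup product with a class in completed~$H^0$.)
\end{enumerate}

Here is the modularity theorem that we use. It is a case of Pan's theorem~\cite[Thm.~1.0.4]{Pan}, which assumes only that~$\rho_\lambda$ is irreducible and Hodge--Tate of weights~$0,0$, and which relies on~\cite{PT} when~$p\le3$.

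\begin{theorem}[Pan]\label{theorem:weightone}
If~$\rho_\lambda$ is irreducible and~$\rho_\lambda(I_p)$ is finite, then~$\rho_\lambda$ comes from a classical eigenform of weight one. In particular, it has finite image.
\end{theorem}

\begin{remark}
When~$p>2$ and the weights are even, we apply Theorem~\ref{theorem:weightone} only to representations of the kind met in the last step of~\cite{CS}. In that range, the theorems of Pilloni--Stroh~\cite{PS} and Sasaki quoted there may be used instead, with no other change.
\end{remark}

\section{The Argument}

\subsection{The local representation when~$a_p(f)=0$}
Let~$K$ be the unramified quadratic extension of~$\Q_p$, and let~$\eta$ be the quadratic character of~$G_{\Q_p}$ with kernel~$G_K$. Let~$\eps_2:G_K\to\OL_K^\times$ be the Lubin--Tate character for the uniformizer~$p$, and let~$\eps_2'$ be its conjugate. Thus~$\eps_2(I_p)=\OL_K^\times$, and~$\eps_2\eps_2'=\eps$ on~$I_p$. Like~\cite{CS}, we begin with the following consequence of~\cite{Scholl,Saito} and~\cite[Props.~3.1.1, 3.1.2]{Breuil}.

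\begin{theorem}[Breuil]\label{theorem:breuil}
If~$f$ is a cuspidal eigenform of weight~$k\ge2$ and level prime to~$p$ with~$a_p(f)=0$, then~$\rho_f|_{G_{\Q_p}}$ is an unramified twist of~$\mathrm{Ind}_{G_K}^{G_{\Q_p}}\eps_2^{k-1}$.
\end{theorem}

\subsection{Some reductions}\label{reductions}
Suppose that Theorem~\ref{theorem:main} is false. Each weight contains finitely many eigenforms, and Eisenstein series of weight at least two have~$a_p\ne0$. So there are non-CM cuspidal eigenforms~$f_i$ of level~$N$ and weights~$2\le k_1<k_2<\cdots$ with~$a_p(f_i)=0$.

Take~$E$ to contain~$K$, the values of all characters modulo~$N$, and the values of a continuous character~$\delta$ of~$\Z_p^\times$ such that~$\delta(z)^2=z$ for~$z$ near~$1$. Put
$$\rho_i=\rho_{f_i}\otimes\delta^{1-k_i}.$$
Since~$\eps\delta^{-2}$ has finite order, the characters~$\det\rho_i$ lie in a finite set, and we may assume that they are all equal. By~\S\ref{galois}(c), $\rho_i$ comes from a map~$\T\otimes_{\Z_p}\OL\to\OL_i$, where~$\OL_i$ is the ring of integers of a finite extension of~$E$. Some irreducible component of the Zariski closure of these points contains infinitely many of them, and the points which it contains are dense in it. Discarding the others, we may assume that the image
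$$A\subset\prod_i\OL_i$$
of~$\T\otimes_{\Z_p}\OL$ is a complete Noetherian local \emph{domain}. Put~$\tau(g)=(\mathrm{tr}\,\rho_i(g))_i\in A$. The determinant takes values in~$\OL$, so the elements~$\tau(\Frob_\ell)$ for~$\ell\nmid Np$ generate~$A$ topologically over~$\OL$.

Theorem~\ref{theorem:breuil} has two consequences for~$A$. The first is that
\begin{equation}\label{eq:tracezero}
\tau(g)=0\qquad\text{for }g\in G_{\Q_p}\smallsetminus G_K.
\end{equation}
For the second, put~$\xi=\eps_2/\delta$, and choose an open subgroup~$I\subset I_p$ on which~$\delta^2=\eps$ and~$\xi\equiv1\bmod p^2$. Then
\begin{equation}\label{eq:inertia}
\rho_i|_I=\xi^{k_i-1}\oplus\xi^{1-k_i}\qquad\text{for all }i.
\end{equation}
The group~$\xi(I)$ is torsion free, and~$\xi^2=\eps_2/\eps_2'$ maps~$I$ onto an open subgroup of the norm one units of~$K$. Hence~$\xi(I)\simeq\Z_p$. Choose~$\gamma\in I$ such that~$u=\xi(\gamma)$ generates it topologically, and put
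$$U=(u^{k_i-1})_i\in\prod_i\OL_i,\qquad s=\tau(\gamma)-2=U+U^{-1}-2\in A.$$
The coordinates of~$s$ are not units, so~$s$ lies in the maximal ideal of~$A$.

\subsection{The weight is a bounded function}

\begin{lemma}\label{lemma:nilpotent}
The element~$s$ is nilpotent in~$A/pA$. Moreover, $A'=A+AU$ is a ring, and the sequence~$(k_i)_i$ lies in~$A'[1/p]$.
\end{lemma}

\begin{proof}
The trace of the commutator~$[g^{60},h^{60}]$ is not identically~$2$ on~$\SL_2\times\SL_2$, as one sees from a pair of opposite unipotent matrices. Since~$f_1$ is not CM, \S\ref{galois}(a) gives~$g,h\in G_\Q$ such that
$$a=\tau([g^{60},h^{60}])-2\in A$$
is non-zero. For~$m\ge3$, let~$P_m\in\Z[X]$ be the minimal polynomial of~$\zeta+\zeta^{-1}-2$, where~$\zeta$ is a root of unity of order~$p^m$. It is an Eisenstein polynomial at~$p$, and its degree~$d_m$ increases with~$m$.

We claim that any~$\lambda:A\to\Qbar_p$ which kills~$P_m(s)$ also kills~$a$. This is clear if~$\rho_\lambda$ is a sum of two characters, so let~$\rho_\lambda$ be irreducible. If~$x\in I$ and~$\xi(x)=1$, then~\eqref{eq:inertia} gives~$\tau(yx)=\tau(y)$ for all~$y\in G_\Q$, so~$\rho_\lambda(x)=1$ by Burnside's theorem. Thus~$\rho_\lambda(I)$ is topologically generated by~$\rho_\lambda(\gamma)$. This matrix has distinct eigenvalues~$\zeta^{\pm1}$, so it has finite order. By Theorem~\ref{theorem:weightone}, $\rho_\lambda$ has finite image. Its projective image is then cyclic, dihedral, $A_4$, $S_4$ or~$A_5$. In each of these groups the sixtieth powers lie in a single cyclic subgroup. So~$\rho_\lambda(g)^{60}$ and~$\rho_\lambda(h)^{60}$ commute, which proves the claim.

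Let~$B$ be the normalization of~$A$. It is finite over~$A$ and local. We compute the valuation of~$P_m(s)$ at each height one prime~$\q$ of~$B$.

Suppose first that~$p\notin\q$. The ring~$B[1/p]$ is Jacobson, and its residue fields at maximal ideals are finite over~$\Q_p$. So if~$P_m(s)\in\q$, the claim shows that~$a\in\q$. There are finitely many such~$\q$, and each contains at most one~$P_m(s)$, since the~$P_m$ are coprime in~$\Q[X]$. Thus, for large~$m$, no~$\q$ with~$p\notin\q$ contains~$P_m(s)$.

Now let~$\q$ be one of the finitely many height one primes containing~$p$. We have~$P_m(s)=s^{d_m}+p\cdot(\text{unit})$. So~$v_\q(P_m(s))=0$ if~$s\notin\q$, and~$v_\q(P_m(s))=v_\q(p)$ for large~$m$ if~$s\in\q$.

The divisor of~$P_m(s)$ is therefore independent of~$m$ for large~$m$, and so~$P_{m+1}(s)=wP_m(s)$ with~$w\in B^\times$. Reducing modulo~$p$ gives
$$s^{d_m}\big(w-s^{d_{m+1}-d_m}\big)\in pB.$$
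The second factor is a unit, so~$s^{d_m}\in pB$. Since~$\Spec B\to\Spec A$ is surjective, $s^r\in pA$ for some~$r\ge1$.

Finally, $(U-1)^2=sU$. Hence~$A'$ is a ring, finite over~$A$, and~$(U-1)^{2r}\in pA'$. The $j$th term of the series~$\log U=\sum(-1)^{j-1}(U-1)^j/j$ lies in~$p^{\lfloor j/2r\rfloor-v_p(j)}A'$, so the series converges in~$A'[1/p]$. The $i$th coordinate of its sum is~$(k_i-1)\log u$, and~$\log u\in E^\times$.
\end{proof}

\subsection{The module of modular symbols is small}
Let~$J\subset\GL_2(\Z_p)$ be the group of matrices which are upper triangular modulo~$p^2$, and put~$S=J\cap\SL_2(\Z_p)$. The group~$S$ contains both~$H$ and~$\Gamma=\Gamma_1(N)\cap\Gamma_0(p^2)$. Let~$\Delta_0$ be the group of divisors of degree zero on~$\mathbf P^1(\Q)$. By Manin's lemma, it is finitely generated over~$\Z[\Gamma]$.

A \emph{modular symbol} of weight~$n+2$ for a congruence subgroup is an equivariant homomorphism~$\phi:\Delta_0\to V_n$. For a prime~$\ell\nmid Np$, the Hecke operator is
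$$(T_\ell\phi)(D)=\sum_{j=0}^{\ell}\alpha_j^{-1}\phi(\alpha_jD).$$
Here the~$\alpha_j$ are the usual integral matrices of determinant~$\ell$, chosen congruent to~$\left(\begin{smallmatrix}1&*\\0&\ell\end{smallmatrix}\right)$ modulo~$Np^2$. They lie in~$J$, and they serve for both~$\Gamma_1(N)$ and~$\Gamma_1(Np^2)$. By the Eichler--Shimura isomorphism and~\cite[\S4]{AS}, the systems of eigenvalues of the~$T_\ell$ and the diamond operators on modular symbols come from modular forms of the same weight and level, and every cuspidal system occurs.

Put~$n_i=k_i-2$, and choose a non-zero symbol~$\phi_i:\Delta_0\to V_{n_i}$ for~$\Gamma_1(N)$ with the eigenvalues of~$f_i$ and with coefficients in~$\OL_i$. Let~$J$ act on~$\prod V_{n_i}$, twisting its action on the $i$th factor by~$\delta(\det)^{k_i-1}$. The twist does not affect~$S$. The map~$\phi=(\phi_i):\Delta_0\to\prod V_{n_i}$ is then $\Gamma$-equivariant, and
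\begin{equation}\label{eq:hecke}
\sum_j\alpha_j^{-1}\phi(\alpha_jD)=\tau(\Frob_\ell)\,\phi(D).
\end{equation}
Let~$M^\circ$ be the $\Iw{J}$-module generated by~$\phi(\Delta_0)$, and put~$M=M^\circ[1/p]\subset\prod V_{n_i}$.

The module~$M^\circ$ is finitely generated over~$\Iw{J}$. A scalar matrix~$z$ near~$1$ acts on every factor by~$z^{-n_i}\delta(z)^{2(k_i-1)}=z$, and such scalars together with~$H$ generate an open subgroup of~$J$. Hence~$M^\circ$ is finitely generated over~$\Iw{H}$. It is compact, and by~\eqref{eq:hecke} it is stable under each~$\tau(\Frob_\ell)$. So it is stable under~$A$.

\begin{lemma}\label{lemma:torsion}
$M$ is a torsion~$\Lambda$-module.
\end{lemma}

\begin{proof}
Suppose not. We shall find a form in the family which violates~\eqref{eq:tracezero}.

There is a non-zero $\Lambda$-linear map from~$M$ to the skew field of fractions of~$\Lambda$, and hence, after clearing denominators, to~$\Lambda$. Since~$H$ has finite index in~$S$, Frobenius reciprocity gives a non-zero $\Iw{S}$-linear map
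$$\iota:M\to\Iw{S}[1/p].$$
Let~$\theta$ be a primitive Dirichlet character modulo~$p^2$, viewed as a character of~$J$ through the upper left entry. The matrix coefficients of the~$V_n$ span the polynomial functions on~$S$, which are dense in the continuous functions, and they remain dense after multiplication by~$\theta$. A non-zero measure on~$S$ therefore acts non-trivially on~$V_n\otimes\theta$ for some~$n$. So, for suitable~$n$ and~$v$, the map~$m\mapsto\iota(m)v$ is a non-zero element of
$$\mathrm{Hom}_{\Iw{S}}(M,V_n\otimes\theta).$$

This space is finite dimensional, and it has commuting continuous actions of~$A$ and of~$J/S\simeq\Z_p^\times$. Let~$\psi$ be a common eigenvector. There are then a map~$\lambda:A\to\Qbar_p$ and a continuous character~$\nu$ of~$\Z_p^\times$ such that
$$\psi(xm)=\lambda(x)\psi(m),\qquad\psi(gm)=\nu(\det g)\,g\psi(m)\qquad(x\in A,\ g\in J).$$
The map~$\Phi=\psi\circ\phi$ is non-zero, because the $J$-translates of~$\phi(\Delta_0)$ generate~$M$ over~$\Lambda$. It is a modular symbol of weight~$n+2$ for~$\Gamma_1(Np^2)$, on which the diamond operators at~$p$ act by~$\theta^{\pm1}$. Since~$\theta(\alpha_j)=1$, applying~$\psi$ to~\eqref{eq:hecke} gives
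$$T_\ell\Phi=\nu(\ell)\lambda(\tau(\Frob_\ell))\,\Phi.$$
Hence~$\rho_\lambda\otimes\nu\simeq\rho_f$ for an eigenform~$f$ of weight~$n+2$ and level~$Np^2$ whose Nebentypus has conductor~$p^2$ at~$p$.

By~\eqref{eq:tracezero}, the semisimplification of~$\rho_f|_{G_{\Q_p}}$ is isomorphic to its twist by the unramified character~$\eta$. But a sum of two characters which differ on inertia is never isomorphic to its twist by~$\eta$. If~$f$ is Eisenstein, then~$\rho_f|_{G_{\Q_p}}$ is such a sum, because its Hodge--Tate weights are distinct. If~$f$ is cuspidal, then its Weil--Deligne representation is such a sum by~\S\ref{galois}(b), and passage to Weil--Deligne representations is exact and commutes with twisting by~$\eta$. In both cases we have a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:main}}
Continue with the forms~$f_i$ of~\S\ref{reductions}, and consider
$$M'=M+UM\subset\prod_iV_{n_i}.$$
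This is a quotient of~$M\oplus M$, so by Lemma~\ref{lemma:torsion} it is a finitely generated torsion~$\Lambda$-module. Its projection to each factor is non-zero, because~$\phi_i\ne0$. It is stable under~$A'[1/p]$, and so, by Lemma~\ref{lemma:nilpotent}, under multiplication by~$(n_i)_i=(k_i-2)_i$. This contradicts Proposition~\ref{prop:weight}. \qed

\end{document}
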